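\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\spl}{\mathrm{sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Commutators and Heegner divisors on Cartan modular curves}
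\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Love--Studnia--Vonk \cite{LSV26} construct a smooth model over $\Z$ of the open non-split Cartan curve of level $p^n$, and compute on it the intersection number of two Heegner divisors with coprime fundamental discriminants. We give simpler proofs of both results, and of their formula for mixed Cartan curves of any level $N$. The main observation is that two complex multiplications on an elliptic curve define the same Cartan structure exactly when their commutator is divisible by $N$, whether or not $N$ is invertible on the base. After dividing the commutator by $N$, one argues as in level one, and no non-maximal quaternion orders need to be classified or counted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ85} found the prime factorisation of the norm of a difference of two singular moduli. Their formula computes the arithmetic intersection number of two CM divisors on the $j$-line, and Gross--Kohnen--Zagier \cite{GKZ87} extended it to Heegner divisors on $X_0(N)$. As long as the primes of the level split in the CM fields, the bad fibres contribute nothing.

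For Heegner divisors on a non-split Cartan curve these primes are inert, and the bad fibres do contribute. Love--Studnia--Vonk \cite{LSV26} treat this case by means of a new integral model. In prime level $p\geq 11$, they identify it with the smooth non-cuspidal part of the regular model of Edixhoven--Parent \cite{EP24}. Their work is used in the quadratic Chabauty method of Hashimoto--Lido--Lombardo--Mascot--Parent \cite{HLLMP26}, where intersections of Heegner divisors in prime level are also computed. The underlying level structures are studied further by Studnia \cite{Stu26}.

This paper gives simpler proofs of Theorems A, B and C of \cite{LSV26}, with the same hypotheses and conclusions. Let $p$ be any prime, let $n\geq 1$, and write $\Z_{p^2}=W(\F_{p^2})$. The model in question is the coarse moduli scheme $\cX_{\ns}^+(p^n)$ over $\Z$ of elliptic curves $E/S$ equipped with an embedding
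\[
\Z_{p^2}/(p^n)\ \hookrightarrow\ \End_S(E[p^n]),
\]
taken up to the Frobenius automorphism of $\Z_{p^2}$.

\begin{thmx}[Love--Studnia--Vonk]\label{thm:A}
The scheme $\cX_{\ns}^+(p^n)$ is smooth over $\Z$, and its fibre over $\overline{\F}_p$ is a finite disjoint union of affine lines. Each line lies above a supersingular elliptic curve $E$. The number of lines above $E$ is $1$ if $n=1$, and is $1+2(p^{2n-2}-1)/|\Aut(E)|$ if $p\geq 5$.
\end{thmx}

Throughout, $K_1$ and $K_2$ are imaginary quadratic fields with coprime discriminants $\Delta_1,\Delta_2$ and rings of integers $\cO_1,\cO_2$. We set $w_i=|\cO_i^\times|$ and $D=\Delta_1\Delta_2$. For a prime $\ell$ that is not inert in $\Q(\sqrt D)$, put
\[
\epsilon(\ell)=\left(\frac{\Delta_i}{\ell}\right)\qquad\text{for any $i$ with $\ell\nmid\Delta_i$}.
\]
This is the value of the genus character at a prime above $\ell$. Extended multiplicatively, $\epsilon$ is defined on the positive divisors of every integer of the form $(D-t^2)/4$.

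If $p$ is inert in $K_i$, the action of $\cO_i/(p^n)$ on the torsion of a curve with CM by $\cO_i$ is a level structure of the above kind. These curves form the Heegner divisor $P_i$, which we identify with its Zariski closure. The scheme $P_1\cap P_2$ is finite, and the arithmetic intersection number is
\begin{equation}\label{eqn:def}
\langle P_1,P_2\rangle\ =\sum_{x\in P_1\cap P_2}\mathrm{length}(\cO_{P_1\cap P_2,x})\cdot\log|k_x|\ =\ \log|\cO(P_1\cap P_2)|,
\end{equation}
where $k_x$ is the residue field at $x$.

\begin{thmx}[Love--Studnia--Vonk]\label{thm:B}
Suppose $p$ is inert in $K_1$ and $K_2$. Then on $\cX_{\ns}^+(p^n)$ we have
\[
\langle P_1,P_2\rangle\ =\ \frac{w_1w_2}{4}\ \sum_m\ \sum_{\substack{d,d'>0\\ dd'=m}}\epsilon(d')\log(d),
\]
where $m$ runs over the positive integers of the form $(D-t^2)/4p^{2n}$ with $t\in\Z$.
\end{thmx}

This is a special case of Theorem \ref{thm:C}, stated in \S\ref{subsec:formula}, which allows any level $N$ with split Cartan structure at some primes and non-split structure at the others. The proof in \cite{LSV26} encodes the level structure in a non-maximal quaternion order. It uses the classification of residually unramified orders and their superorders, a count of the Cartan orders containing a given Clifford order, and the oriented Deuring correspondence.

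We work instead with a single endomorphism. Suppose $\cO_1=\Z[\gamma_1]$ and $\cO_2=\Z[\gamma_2]$ act on the same elliptic curve $E$. They define the same Cartan structure exactly when they commute on $E[N]$, that is, when
\[
\eta\ =\ \frac{\gamma_1\gamma_2-\gamma_2\gamma_1}{N}
\]
is an endomorphism of $E$ (Lemma \ref{lem:commutator}). The integer $m$ in Theorem \ref{thm:B} is the degree of $\eta$. Intersection points are counted by lattices stable under $\eta$, and their multiplicity measures how far $\eta$ lifts. Neither computation distinguishes the primes dividing $N$ from the others.

\begin{example}
Take $p^n=3$ and $(\Delta_1,\Delta_2)=(-7,-163)$. The values $|t|=5,13,23,31$ give $m=31,27,17,5$, so that
\[
\langle P_1,P_2\rangle=\log(3^2\cdot 5\cdot 17\cdot 31),
\]
as found from an explicit model in \cite[Table 1]{LSV26}. In characteristic $3$ the commutator has degree $3^5$, and the isomorphism between the two CM curves lifts modulo $3^3$. Since $\eta$ has degree $3^3$, it lifts only modulo $3^2$, and beyond that the level structures differ.
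\end{example}

The geometry also simplifies. The intersection formula needs smoothness only along the Heegner divisors, and this follows from a bound on tangent spaces. Our proof of Theorems \ref{thm:B} and \ref{thm:C} is therefore independent of Theorem \ref{thm:A}. The latter takes one more calculation with $2\times 2$ matrices. We do not need the structure theory of the ring scheme $\underline{\End}(E[p^n])$, which \cite{LSV26} develops from results of \cite{Stu25}. Nor do we need to study fixed points of automorphisms on the special fibre, or non-flat base change of coarse moduli schemes.

Several ideas are taken from earlier work. The moduli problem, the vanishing of the Hasse invariant, the affine lines coming from $\boldsymbol{\alpha}_p$, and the plan of lifting one point on each line are due to \cite[\S2]{LSV26}. We reprove what we use of them. Counting isomorphisms modulo powers of a prime is the method of \cite{GZ85}, and the algebras $B_t$ below come from \cite{GKZ87}. The commutator is implicit in both papers, as its degree is the discriminant of the order generated by $\gamma_1$ and $\gamma_2$. Counting lattices in Tate modules is standard; see Howard--Yang \cite{HY12} for an adelic treatment of the level one count. The results we quote without proof are classical facts about elliptic curves and their moduli, Dieudonn\'e theory, and the theory of canonical lifts \cite{Gro86}.

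\section{The integral model of a Cartan curve}\label{sec:moduli}

In this section we show that the model is smooth along sections, and express the intersection of two sections as a number of isomorphisms. We then prove Theorem \ref{thm:A} in \S\ref{subsec:fibre}, which is not used afterwards. Moduli problems are understood in the sense of \cite{KM85}.

\subsection{Cartan structures}\label{subsec:setup}
Write $\Z_{p^2}=\Z_p[z]$, and let $f$ be the minimal polynomial of $z$. For an elliptic curve $E/S$, let $\cC_{\ns}(p^n)(E/S)$ be the set of ring homomorphisms $\Z_{p^2}/(p^n)\to\End_S(E[p^n])$, or equivalently of endomorphisms $u$ of $E[p^n]$ with $f(u)=0$. Such a $u$ is a linear map on the Hopf algebra of $E[p^n]$ satisfying finitely many polynomial equations. The problem is therefore relatively representable, affine and of finite presentation.

When $S\neq\emptyset$ these homomorphisms are injective, because $p^{n-1}$ does not kill $E[p^n]$. Hence the Frobenius automorphism of $\Z_{p^2}$ acts freely, and $\cC_{\ns}(p^n)$ is an \'etale double cover of its quotient $\cC_{\ns}^+(p^n)$, see \cite[Theorem 7.1.3]{KM85}. The split analogue $\cC_{\spl}^+(p^n)$ is the quotient of the problem of Drinfeld bases of $E[p^n]$ by the group of diagonal and antidiagonal matrices. All these problems are finite \'etale over $\Z[1/p]$.

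Let $N=N_{\spl}N_{\ns}$, with $N_{\spl}$ and $N_{\ns}$ coprime. The \emph{mixed Cartan curve} $\cX$ is the coarse moduli scheme over $\Z$ of
\[
\cC\ =\prod_{p^n\parallel N_{\spl}}\cC_{\spl}^+(p^n)\ \times\prod_{p^n\parallel N_{\ns}}\cC_{\ns}^+(p^n).
\]
Over a strictly henselian local ring in which $N_{\spl}$ is invertible, we may identify a $\cC$-structure with a subring of $\End(E[N])$. Its factor at $p^n\parallel N_{\ns}$ is any subring isomorphic to $\Z_{p^2}/(p^n)$. Its factor at $p^n\parallel N_{\spl}$ is the ring of diagonal matrices in some basis of $E[p^n]$.

\medskip
\noindent\textbf{Notation.} Fix a prime $q\nmid N_{\spl}$ and put $k=\overline{\F}_q$. Let $W$ be the ring of integers of a finite extension of $W(k)[1/q]$, with uniformiser $\pi$, and set $W_\nu=W/(\pi^\nu)$. Choose $r\geq 3$ prime to $qN$. Let $Y$ be the affine $W$-scheme that classifies elliptic curves with a $\cC$-structure and a basis of the $r$-torsion. Coarse moduli schemes commute with flat base change \cite[\S8.1]{KM85}, and $[-1]$ preserves every $\cC$-structure, so
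\[
\cX_W=Y/G,\qquad G=\mathrm{GL}_2(\Z/r\Z)/\{\pm1\}.
\]
The generic fibre of $Y$ is a smooth curve, on which $G$ acts freely away from the finitely many points with $j\in\{0,1728\}$. If $q\nmid N$, then $Y$ is \'etale over the modular curve $Y(r)$, hence smooth over $W$.

\subsection{Smoothness along sections}
We begin with the tangent spaces of a bad fibre. The first paragraph of the proof is the argument of \cite[\S2.2]{LSV26}.

\begin{lemma}\label{lem:tangent}
Suppose $q=p$ divides $N_{\ns}$, and let $y\in Y(k)$. Then the elliptic curve at $y$ is supersingular, and the tangent space of $Y_k$ at $y$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $p^n\parallel N_{\ns}$. Consider an elliptic curve $E$ over a local $k$-algebra, with $u\in\End(E[p^n])$ satisfying $f(u)=0$. Let $\partial$ generate $\Lie E=\Lie E[p^n]$. Then $\partial^p=h\partial$, where $h$ is the Hasse invariant \cite[\S12.4]{KM85}, and $u$ multiplies $\partial$ by a root $\zeta$ of $f$. Homomorphisms of group schemes respect $p$-th powers on Lie algebras, so $\zeta h=\zeta^ph$. The element $\zeta-\zeta^p$ is a unit, being the image of a non-zero element of $\F_{p^2}$. Thus $h=0$.

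Now let $(E,u)$ be a pair over $k$ giving rise to $y$. We have just seen that $E$ is supersingular. The double cover $\cC_{\ns}(p^n)\to\cC_{\ns}^+(p^n)$ and the level structures prime to $p$ are \'etale, so tangent vectors at $y$ are deformations of $(E,u)$ to $k[\varepsilon]/(\varepsilon^2)$. The Hasse invariant vanishes on such a deformation, and it has simple zeros by Igusa's theorem \cite[Theorem 12.4.3]{KM85}. Hence $E$ deforms trivially.

Put $H=E[p^n]$. A deformation of $u$ differs from the constant one by an endomorphism of $H_{k[\varepsilon]}$ that vanishes modulo $\varepsilon$. This is the same as a homomorphism from $H$ to the kernel of the projection $TH\to H$ of the tangent bundle, which is the vector group $\Lie H$. These homomorphisms form the space
\[
\Hom(H,\mathbb{G}_a)\otimes\Lie H\ =\ \Lie H^\vee\otimes\Lie H,
\]
where $H^\vee$ is the Cartier dual. It has dimension one, since $H^\vee\simeq H$ by the Weil pairing.
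\end{proof}

\begin{prop}\label{prop:smooth}
The scheme $Y$ is smooth over $W$ at $y\in Y(k)$ if and only if $y$ lies in the closure of the generic fibre. In particular, $Y$ is smooth along every section.
\end{prop}

\begin{proof}
The condition is necessary because smooth maps are flat. For the converse we may assume $q\mid N_{\ns}$. By Lemma \ref{lem:tangent}, the ring $\widehat{\cO}_{Y,y}$ is a quotient of $W[[s]]$. If $y$ lies on a component of $Y$ whose generic fibre is a curve, this ring has dimension at least two by the dimension formula. Proper quotients of $W[[s]]$ have dimension at most one, so $\widehat{\cO}_{Y,y}=W[[s]]$.
\end{proof}

For two distinct sections $Q,Q'$ of an affine $W$-scheme, write $(Q\cdot Q')$ for the length of their intersection. It is the largest $\nu\geq0$ such that $Q\equiv Q'$ modulo $\pi^\nu$. The next lemma is standard, compare \cite[p.~508]{KM85} and \cite[Theorem 4.1]{Con04}. We include the proof to show that it asks nothing of the action of $G$ on the special fibre.

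\begin{lemma}\label{lem:quotient}
If $Y$ is smooth at $y\in Y(k)$, then $\cX_W$ is smooth at the image of $y$. If two elliptic curves with $\cC$-structure $\bE_1,\bE_2$ over $W$ define distinct sections $Q_1,Q_2$ of $\cX_W$, then these lie in the smooth locus and
\[
(Q_1\cdot Q_2)\ =\ \frac12\sum_{\nu\geq1}|\Isom_{W_\nu}(\bE_1,\bE_2)|.
\]
\end{lemma}

\begin{proof}
Write $\widehat{\cO}_{Y,y}=W[[s]]$. The completed local ring of $\cX_W$ below $y$ is the ring of invariants of the stabiliser $G_y$. This group acts faithfully on $W[[s]]$, since every neighbourhood of $y$ contains points of the generic fibre with $j\neq 0,1728$. The norm
\[
s'=\prod_{g\in G_y}g^*s
\]
has order $|G_y|$ in $k[[s]]$, so $W[[s]]$ is free of rank $|G_y|$ over $W[[s']]$ by Weierstrass division. By Galois theory, $W[[s]]^{G_y}$ and $W[[s']]$ have the same fraction field. As $W[[s']]$ is normal, they are equal. This proves the first claim.

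Choosing bases of the $r$-torsion lifts $Q_1,Q_2$ to sections $y_1,y_2$ of $Y$, along which $Y$ is smooth by Proposition \ref{prop:smooth}. We claim that
\[
(Q_1\cdot Q_2)=\sum_{g\in G}(y_1\cdot gy_2).
\]
Both sides vanish if $Q_1$ and $Q_2$ have different reductions. Otherwise we may assume that $y_1$ and $y_2$ reduce to the same point $y$, and choose $s$ to vanish on $y_1$. Then $s'$ is a coordinate vanishing on $Q_1$, and the claim follows by taking the valuation of $s'(Q_2)=\prod_{g\in G_y}s(gy_2)$.

Finally, an isomorphism $\bE_1\to\bE_2$ over $W_\nu$ is determined by its matrix on the $r$-torsion, since $r\geq3$. Such isomorphisms therefore correspond to the $g\in\mathrm{GL}_2(\Z/r\Z)$ with $y_1\equiv gy_2$ modulo $\pi^\nu$. Passing to $G$ gives the factor $\frac12$.
\end{proof}

\subsection{The special fibre of $\cX_{\ns}^+(p^n)$}\label{subsec:fibre}
Now take $N=N_{\ns}=p^n$ and $q=p$, and let $W=W(k)$ with Frobenius $\sigma$. Let $E/k$ be supersingular. The covariant Dieudonn\'e module $M$ of $E[p^\infty]$ has a basis $x_0,x_1$ with
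\[
Fx_0=Vx_0=x_1,\qquad Fx_1=Vx_1=px_0,
\]
and $\End(E[p^n])$ is the ring of linear maps on $M/p^nM$ commuting with $F$ and $V$. Such a map is determined by the image $ax_0+bx_1$ of $x_0$. The only condition is that $F$ and $V$ agree on this image, that is, $a^{\sigma^2}=a$ and $pb^{\sigma^2}=pb$. So $\End(E[p^n])$ consists of the matrices
\[
[a,b]=\begin{pmatrix}a&pb^\sigma\\ b&a^\sigma\end{pmatrix},\qquad a\in\Z_{p^2}/(p^n),\quad b\in\Lambda:=(\Z_{p^2}+p^{n-1}W)/p^nW.
\]
In the same way, $\End(E[p^\infty])$ consists of the $[a,b]$ with $a,b\in\Z_{p^2}$.

The characteristic polynomial of $u=[a,b]\in\End(E[p^n])$ has coefficients in $\Z/p^n\Z$. If $f(u)=0$, then $1$ and $u$ are linearly independent over $\Z/p^n\Z$ by \S\ref{subsec:setup}. By Cayley--Hamilton, $f(u)=0$ is therefore equivalent to $f$ being the characteristic polynomial, which reads
\begin{equation}\label{eqn:charpoly}
(X-a)(X-a^\sigma)=f(X)+pbb^\sigma.
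\end{equation}
Given $b$, Hensel's lemma provides exactly two solutions $a$, congruent to $z$ and $z^\sigma$ modulo $p$. They depend only on the class $\bar b\in\Z_{p^2}/(p^{n-1})$ of $b$. The conjugate of the structure $[a,b]$ is $[a^\sigma,-b]$. By requiring $a\equiv z$ modulo $p$, we thus obtain a bijection
\[
\cC_{\ns}^+(p^n)(E/k)\ \stackrel{\sim}{\longrightarrow}\ \Lambda,\qquad [a,b]\longmapsto b.
\]

\begin{lemma}\label{lem:lines}
Fix $E$, a basis of $E[r]$, and a class $\bar b$. The corresponding points of $Y(k)$ form the image of a finite morphism $\A^1_k\to Y_k$, and at least one of them lifts to $Y(W)$.
\end{lemma}

\begin{proof}
The structures in question are obtained from one of them, say $u$, by adding the matrices $[0,p^{n-1}c]$ with $c\in k$. These matrices are the maps from the quotient $kx_0$ of $M/p^nM$ to the submodule $kp^{n-1}x_1$. Both are the Dieudonn\'e module of $\boldsymbol{\alpha}_p$, so these are the composites
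\[
\psi(\lambda):\ E[p^n]\twoheadrightarrow\boldsymbol{\alpha}_p\stackrel{\lambda}{\longrightarrow}\boldsymbol{\alpha}_p\hookrightarrow E[p^n],\qquad\lambda\in k.
\]
Multiplication by $\lambda$ on $\boldsymbol{\alpha}_p\subset\mathbb{G}_a$ makes sense over the polynomial ring $k[\lambda]$. The equation $f(u+\psi(\lambda))=0$ holds at every $k$-point, hence identically. We obtain a morphism $\A^1_k\to Y_k$, which is finite because it is non-constant and $Y_k$ is affine.

For the second claim, lift $\bar b$ to $b\in\Z_{p^2}$ and solve \eqref{eqn:charpoly} in $\Z_{p^2}$. Then $[a,b]$ defines an action of $\Z_{p^2}$ on $E[p^\infty]$. A formal group of dimension one and height two with such an action lifts to $W$ together with the action: this is the canonical lift \cite[\S2]{Gro86}. By the Serre--Tate theorem \cite[Theorem 2.9.1]{KM85}, it comes from a lift of $E$. The basis of $E[r]$ lifts too.
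\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:tangent} and \ref{lem:lines}, the space $Y_k$ is a finite disjoint union of closed images of $\A^1_k$. These are its connected components. By Proposition \ref{prop:smooth}, the smooth locus of $Y$ meets $Y_k$ in a set that is both open and closed. This set meets every component by Lemma \ref{lem:lines}, so $Y$ is smooth. Lemma \ref{lem:quotient}, applied at $p$ and at all primes $q\neq p$, now shows that $\cX=\cX_{\ns}^+(p^n)$ is smooth over $\Z$.

The map $Y_k\to\cX_k$ is finite and surjective, and its fibres are the $G$-orbits. So every component of $\cX_k$ is a smooth affine curve with a finite surjection from $\A^1_k$. Such a curve is rational by L\"uroth's theorem and has a single point at infinity, hence is $\A^1_k$. Moreover, the components above $E$ correspond to the orbits of $\Aut(E)$ on the $p^{2n-2}$ classes $\bar b$. There is one orbit if $n=1$.

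Suppose $p\geq5$. Then $\Aut(E)$ is cyclic of order prime to $p$, so by Skolem--Noether a generator is conjugate to some $[\zeta,0]$ in $\End(E[p^\infty])\otimes\Q$. The conjugating element may be taken to be a unit, since the uniformiser $[0,1]$ normalises the diagonal matrices. After a change of basis, the generator is therefore $[\zeta,0]$, with $\zeta\zeta^\sigma=1$. It sends $[a,b]$ to $[a,\zeta^{-2}b]$. Thus $\Aut(E)/\{\pm1\}$ fixes $\bar b=0$ and permutes the other classes freely, which gives the stated count.
\end{proof}

\section{Intersections of Heegner divisors}\label{sec:intersections}

We return to an arbitrary mixed Cartan curve $\cX$ and prove the intersection formula. Assume that $\Delta_1$ and $\Delta_2$ are \emph{Heegner discriminants}: in both $K_1$ and $K_2$, the primes dividing $N_{\spl}$ are split and those dividing $N_{\ns}$ are inert. In particular, $N$ is prime to $D$. If $E_i$ has CM by $\cO_i$, the image of $\cO_i$ in $\End(E_i[N])$ is a $\cC$-structure, and we write $\bE_i$ for the curve with this structure. The Heegner divisor $P_i$ is the closure in $\cX$ of the $h(\Delta_i)$ points so obtained in characteristic zero.

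\subsection{The commutator}
Let $q$ be any prime and $k=\overline{\F}_q$. A \emph{triple} is an elliptic curve $E/k$ together with actions $\iota_1$ of $\cO_1$ and $\iota_2$ of $\cO_2$. Since $K_1\not\simeq K_2$, the curve $E$ is then supersingular, and $K_1$ and $K_2$ generate $\End(E)\otimes\Q$. This is the quaternion algebra $B_{q\infty}$ ramified at $q$ and $\infty$, so triples exist only if $q$ splits in neither field.

Put $\theta_i=\sqrt{\Delta_i}$ and $\gamma_i=(\Delta_i+\theta_i)/2$, so that $\cO_i=\Z[\gamma_i]$. The \emph{invariant} $t$ of a triple is half the reduced trace of $\theta_1\theta_2$. Thus
\begin{equation}\label{eqn:clifford}
\theta_1^2=\Delta_1,\qquad\theta_2^2=\Delta_2,\qquad\theta_1\theta_2+\theta_2\theta_1=2t.
\end{equation}
These relations imply that the commutator $\delta=\gamma_1\gamma_2-\gamma_2\gamma_1$ satisfies
\begin{equation}\label{eqn:delta}
2\delta=\theta_1\theta_2-t,\qquad\delta\theta_i=-\theta_i\delta,\qquad\delta^2=\frac{t^2-D}{4},
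\end{equation}
and
\begin{equation}\label{eqn:key}
\theta_1\gamma_2=\delta+\Delta_2\gamma_1+\frac{t-D}{2},\qquad\theta_2\gamma_1=-\delta+\Delta_1\gamma_2+\frac{t-D}{2}.
\end{equation}
As $\delta\in\End(E)$, we see from \eqref{eqn:delta} that $t$ is an integer and $t\equiv D$ modulo $2$.

\begin{lemma}\label{lem:commutator}
Let $E$ be an elliptic curve over an artinian local ring with residue field $k$, with actions of $\cO_1$ and $\cO_2$. These two rings have the same image in $\End(E[N])$ if and only if $\delta\in N\End(E)$.
\end{lemma}

\begin{proof}
An endomorphism is divisible by $N$ exactly when it kills the group scheme $E[N]$. If the two images agree, they commute, and $\delta$ kills $E[N]$. Conversely, suppose $\delta$ kills $E[N]$. The identities \eqref{eqn:key} hold in $\End(E)$, which embeds in $\End(E_k)$. Since $\theta_i$ is invertible in $\cO_i/(N)$, they show that each image contains the other.
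\end{proof}

Call a triple \emph{admissible} if $\eta:=\delta/N$ is an endomorphism of $E$. By \eqref{eqn:delta} we have
\[
\eta^2=-m,\qquad\text{where}\quad m=m(t):=\frac{D-t^2}{4N^2}.
\]
The invariant of an admissible triple therefore lies in the finite set $\cT=\{t\in\Z: m(t)\in\Z_{>0}\}$.

\subsection{Counting admissible triples}
For $t\in\cT$, let $B_t$ be the quaternion algebra over $\Q$ defined by the relations \eqref{eqn:clifford}. For either $i$ we have $B_t=K_i\oplus K_i\eta=(\Delta_i,-m)_{\Q}$, so $B_t$ is definite. Given a prime $\ell$, choose $i$ with $\ell\nmid\Delta_i$. Then $B_t$ is ramified at $\ell$ exactly when $\ell$ is inert in $K_i$ and $\ord_\ell(m)$ is odd. In other words,
\begin{equation}\label{eqn:rho}
B_t\text{ is ramified at }\ell\quad\Longleftrightarrow\quad\rho_\ell(m):=\sum_{a=0}^{\ord_\ell(m)}\epsilon(\ell^a)=0.
\end{equation}

\begin{prop}\label{prop:count}
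Let $t\in\cT$. The number of isomorphism classes of admissible triples over $\overline{\F}_q$ with invariant $t$ is $2\prod_{\ell\neq q}\rho_\ell(m)$ if $B_t\simeq B_{q\infty}$, and is zero otherwise.
\end{prop}

\begin{proof}
A triple with invariant $t$ gives an isomorphism $B_t\simeq B_{q\infty}$. So assume these algebras are isomorphic, fix a supersingular curve $E_0/k$, and identify $B_t$ with $\End(E_0)\otimes\Q$. All supersingular curves over $k$ are isogenous. By Skolem--Noether, every triple with invariant $t$ thus admits a $B_t$-linear quasi-isogeny $\phi:E\to E_0$, which is unique up to $\Q^\times$.

We use the standard description of isogenies by their kernels, in which a supersingular curve has just one subgroup scheme of each $q$-power order. It classifies all quasi-isogenies $\phi:E\to E_0$, up to isomorphism, by
\begin{itemize}
\item the lattices $T_\ell=\phi(T_\ell E)\subset V_\ell E_0$ for $\ell\neq q$, almost all equal to $T_\ell E_0$, and
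\item the integer $\ord_q(\deg\phi)$.
\end{itemize}
The ring $\End(E)$ consists of the elements of $B_t$ that preserve every $T_\ell$ and have $q$-integral norm, see \cite[Chapter 42]{Voi21}. The norms of $\gamma_1,\gamma_2,\eta$ are integers, so we obtain an admissible triple exactly when these three elements preserve every $T_\ell$. Modulo $\Q^\times$, what remains is the homothety class of each $T_\ell$ and the parity of $\ord_q(\deg\phi)$. The parity gives the factor $2$. It suffices to show that exactly $\rho_\ell(m)$ classes of lattices in $V_\ell E_0$ are stable under $\gamma_1,\gamma_2,\eta$.

By symmetry, assume $\ell\nmid\Delta_1$. Then $\gamma_2\in\Z_\ell[\gamma_1,\eta]$ by \eqref{eqn:key}, so we need only consider $\cO_1$ and $\eta$.
\begin{itemize}
\item Suppose $\ell$ is inert in $K_1$. The $\cO_1$-stable lattices form a single class $\{\ell^aT\}$. Since $\eta$ normalises $\cO_1$, we have $\eta T=\ell^aT$ with $2a=\ord_\ell(m)\geq0$. So this class is stable under $\eta$, and the count is $1=\rho_\ell(m)$.
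\item Suppose $\ell$ splits in $K_1$. If $v$ is an eigenvector of $\theta_1$, then so is $\eta v$, with the opposite eigenvalue. The classes of $\cO_1$-stable lattices are represented by $\Z_\ell\,\ell^av\oplus\Z_\ell\,\eta v$ for $a\in\Z$. Such a lattice is stable under $\eta$ exactly when $0\leq a\leq\ord_\ell(m)$, and the count is $1+\ord_\ell(m)=\rho_\ell(m)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Lifting admissible triples}\label{subsec:lifting}
Suppose $q$ splits in neither field, and number the fields so that $q\nmid\Delta_2$. Let $\pi$ be a uniformiser of $K_1\otimes\Q_q$, and let $e\in\{1,2\}$ be the ramification index of this field. Take $W$ to be the ring of integers of the completion of its maximal unramified extension, and fix an embedding $\cO_2\subset W$. An action of $\cO_i$ on an elliptic curve over a $W$-algebra is \emph{normalised} if $\cO_i$ acts on the Lie algebra through $\cO_i\subset W$. We recall two classical facts, neither of which involves level structures.

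\begin{enumerate}
\item[(CM1)] \emph{Deuring lifting} (\cite{ST68}, \cite[Proposition 2.7]{GZ85}). Consider the groupoid of elliptic curves over $W$ with a normalised $\cO_i$-action. Base change identifies it with the corresponding groupoid over $W_\nu$ for every $\nu\geq1$, and with the one over an algebraic closure of $W[1/q]$. It has $h(\Delta_i)$ isomorphism classes, each with automorphism group $\cO_i^\times$.
\item[(CM2)] \emph{Endomorphisms of canonical lifts} (\cite[Proposition 3.3]{Gro86}, with the Serre--Tate theorem). Let $E_1/W$ have a normalised $\cO_1$-action and special fibre $E$, and put $R=\End(E)\otimes\Z_q$. Then
\[
R_\nu:=\End_{W_\nu}(E_1)\ =\ \End(E)\cap\bigl(\cO_1\otimes\Z_q+\pi^{\nu-1}R\bigr).
\]
\end{enumerate}

\begin{prop}\label{prop:lift}
Let $(E,\iota_1,\iota_2)$ be an admissible triple with both actions normalised, and let $E_i/W$ be the lift of $(E,\iota_i)$. The identity of $E$ lifts to an isomorphism $\bE_1\to\bE_2$ over $W_\nu$ if and only if
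\[
\nu\ \leq\ \mu(m):=\frac{1+\ord_q(m)}{2}.
\]
\end{prop}

\begin{proof}
If the identity lifts to an isomorphism of curves $E_1\to E_2$ over $W_\nu$, then $\gamma_2\in R_\nu$. Conversely, if $\gamma_2\in R_\nu$, the resulting action of $\cO_2$ on $E_1$ over $W_\nu$ is normalised by Hensel's lemma, and the identity lifts by (CM1). By Lemma \ref{lem:commutator}, this lift respects the $\cC$-structures exactly when $\eta\in R_\nu$. We must therefore decide when $R_\nu$ contains both $\gamma_2$ and $\eta$. Note that $\ord_q(m)$ is odd, since $B_t$ is ramified at $q$.

Suppose $q\nmid\Delta_1$. Then $\theta_1$ is a unit of $\cO_1\otimes\Z_q$, so $\eta\in R_\nu$ implies $\gamma_2\in R_\nu$ by \eqref{eqn:key}. If $\eta\in R_\nu$, then by (CM2)
\[
\theta_1\eta=\gamma_1\eta-\eta\gamma_1\in q^{\nu-1}R.
\]
Hence $\eta\in R_\nu$ is equivalent to $\eta\in q^{\nu-1}R$. As $R$ is the ring of elements with integral norm, this means $\ord_q(m)\geq2\nu-2$. Since $\ord_q(m)$ is odd, that is the stated inequality.

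Suppose $q\mid\Delta_1$. For $\nu\geq2$, the image of $R_\nu$ in $R/\pi R=\F_{q^2}$ is $\F_q$, whereas $\gamma_2$ generates $\F_{q^2}$. So only $\nu=1$ occurs, and we must check that $q^2\nmid m$. Otherwise $D\equiv t^2$ modulo $4q^2$. Then $q\mid t$, and $D/q^2\equiv(t/q)^2$ modulo $4$, which is impossible because $D$ is a fundamental discriminant.
\end{proof}

\subsection{The intersection formula}\label{subsec:formula}
It remains to multiply the count of Proposition \ref{prop:count} by the multiplicity of Proposition \ref{prop:lift}. The pairing on $\cX$ is again defined by \eqref{eqn:def}.

\begin{thmx}[Love--Studnia--Vonk]\label{thm:C}
On a mixed Cartan curve $\cX$ of level $N$, the divisors attached to coprime fundamental Heegner discriminants $\Delta_1,\Delta_2<0$ satisfy
\[
\langle P_1,P_2\rangle\ =\ \frac{w_1w_2}{8}\sum_{\substack{t\in\Z,\ d,d'>0\\ t^2+4N^2dd'=D}}\epsilon(d')\log(d).
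\]
\end{thmx}

\begin{proof}
We show that on each side the coefficient of $\log(q)$ is
\begin{equation}\label{eqn:common}
\frac{w_1w_2}{8}\sum_{\substack{t\in\cT\\ B_t\simeq B_{q\infty}}}\mu(m)\prod_{\ell\neq q}\rho_\ell(m).
\end{equation}

We start with the right-hand side. Fix $t\in\cT$ and put $v=\ord_q(m)$. By multiplicativity,
\[
\sum_{dd'=m}\epsilon(d')\ord_q(d)\ =\ \Bigl(\sum_{a=0}^{v}a\,\epsilon(q^{v-a})\Bigr)\prod_{\ell\neq q}\rho_\ell(m).
\]
Since $B_t$ is definite, \eqref{eqn:rho} shows that the product vanishes unless $B_t\simeq B_{q\infty}$. In that case $\epsilon(q)=-1$ and $v$ is odd, so the sum in brackets is $(v+1)/2=\mu(m)$. This gives \eqref{eqn:common}.

On the left-hand side, the coefficient is $I_q=\ord_q|\cO(P_1\cap P_2)|$. If $P_1$ and $P_2$ meet above $q$, then so do their images on the $j$-line, and a triple exists over $\overline{\F}_q$. So $I_q=0$ when $q$ splits in $K_1$ or $K_2$, which includes all $q\mid N_{\spl}$. The sum \eqref{eqn:common} is then empty, because both fields embed in $B_t$.

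For the other primes $q$, we use the notation of \S\ref{subsec:lifting}. Let $E_i$ run over the $h(\Delta_i)$ curves over $W$ given by (CM1). By Lemma \ref{lem:quotient}, the $\bE_i$ define sections in the smooth locus of $\cX_W$. The sum of these sections is the base change of $P_i$ to $W$, as both are flat and have the same generic fibre. Base change from $\Z_q$ to $W$ multiplies lengths by $e$, so the same lemma gives
\[
e\,I_q\ =\ \frac12\sum_{E_1,E_2}\ \sum_{\nu\geq1}|\Isom_{W_\nu}(\bE_1,\bE_2)|.
\]
An isomorphism $\phi:\bE_1\to\bE_2$ over $k$ defines a triple $(E_{1,k},\iota_1,\phi^{-1}\iota_2\phi)$, which is normalised, and is admissible by Lemma \ref{lem:commutator}. Lifts of $\phi$ are unique, so by Proposition \ref{prop:lift} it contributes $\mu(m)$ to the inner sum. Conversely, by (CM1) and Lemma \ref{lem:commutator}, each normalised admissible triple arises from exactly one pair $(E_1,E_2)$ and one orbit $\cO_2^\times\phi\,\cO_1^\times$. This orbit has $w_1w_2/2$ elements, because $K_1\cap K_2=\Q$ in $B_{q\infty}$. Summing over isomorphism classes of admissible triples, we find
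\[
e\,I_q\ =\ \frac{w_1w_2}{4}\sum_{\text{normalised}}\mu(m).
\]

To remove the normalisation, let $\mathrm{Gal}(K_1/\Q)\times\mathrm{Gal}(K_2/\Q)$ act on triples by conjugating $\iota_1$ and $\iota_2$. This changes $\eta$ at most by a sign, so it preserves admissibility and $m$. There are two conjugate homomorphisms $\cO_i\to k$ if $q$ is inert in $K_i$, and only one if $q$ is ramified. Hence exactly $e$ of the four group elements take a given triple to a normalised one. The sum over normalised triples is therefore $e/4$ times the sum over all admissible triples, and
\[
I_q\ =\ \frac{w_1w_2}{16}\sum_{\text{all}}\mu(m).
\]
By Proposition \ref{prop:count}, this equals \eqref{eqn:common}.
\end{proof}

Theorem \ref{thm:B} is the case $N=N_{\ns}=p^n$. Indeed, $t=0$ does not occur there because $p\nmid D$, so each $m$ comes from exactly two values $\pm t$.

\begin{thebibliography}{HLLMP26}

\bibitem[Con04]{Con04} B.~Conrad, \emph{Gross--Zagier revisited}, in: Heegner points and Rankin $L$-series, MSRI Publ. 49, Cambridge Univ. Press, 2004, 67--163.

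\bibitem[EP24]{EP24} B.~Edixhoven and P.~Parent, \emph{Regular models of modular curves in prime level over $\Z_p^{\mathrm{ur}}$}, 2024.

\bibitem[Gro86]{Gro86} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.

\bibitem[GKZ87]{GKZ87} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. 278 (1987), 497--562.

\bibitem[GZ85]{GZ85} B.~Gross and D.~Zagier, \emph{On singular moduli}, J. reine angew. Math. 355 (1985), 191--220.

\bibitem[HLLMP26]{HLLMP26} S.~Hashimoto, G.~M.~Lido, D.~Lombardo, N.~Mascot and P.~Parent, \emph{Equationless quadratic Chabauty for non-split Cartan modular curves}, arXiv:2608.10919.

\bibitem[HY12]{HY12} B.~Howard and T.~Yang, \emph{Singular moduli refined}, arXiv:1202.6410.

\bibitem[KM85]{KM85} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

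\bibitem[LSV26]{LSV26} J.~Love, \'E.~Studnia and J.~Vonk, \emph{Arithmetic intersections on non-split Cartan modular curves}, arXiv:2604.06963.

\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Stu25]{Stu25} \'E.~Studnia, \emph{Compactified moduli spaces and Hecke correspondences for elliptic curves with a prescribed $N$-torsion scheme}, preprint, 2025.

\bibitem[Stu26]{Stu26} \'E.~Studnia, \emph{On $\Z_{p^2}/(p^n)$-actions on the torsion of elliptic curves over local fields}, arXiv:2611.37466.

\bibitem[Voi21]{Voi21} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
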